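\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{qsnonum}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\tC}{\widetilde{\mathcal{C}}}
\newcommand{\td}{\tilde d}
\newcommand{\RR}{\R P^3\#\R P^3}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Narrow Lagrangian 3-manifolds]{On Seifert fibrations of narrow Lagrangian 3-manifolds, their torsion, and the wide/narrow dichotomy}
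\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed, orientable, monotone Lagrangian 3-manifold is Seifert fibred as soon as its quantum homology vanishes for one representation over one field. If the fundamental group is infinite and the manifold is not $\RR$, vanishing is detected by a first derivative of the superpotential, and quantum Reidemeister torsion is an explicit function of this derivative and of the Seifert invariants. All principal circle bundles with infinite fundamental group occur, which gives examples with every even first Betti number. Finally, the wide/narrow dichotomy holds for all monotone embeddings of a closed orientable 3-manifold if and only if it has at most one $S^1\times S^2$ summand.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $L$ be a closed monotone Lagrangian in $(M,\omega)$, and let $QH^\varphi(L)$ be its quantum homology \cite{BC09}, twisted by a rank one representation $\varphi$ over a field $\F$. One calls $L$ \emph{$\varphi$-narrow} if $QH^\varphi(L)=0$, and \emph{$\varphi$-wide} if $QH^\varphi(L)\cong H_*(L;\F)$. Displaceable Lagrangians are narrow for all $\F$ and $\varphi$. Narrowness for a single $\varphi$ is much weaker, and is shared by many non-displaceable Lagrangians. The following restrictions are known for orientable 3-manifolds.

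\begin{thm}\label{thm:known}
Let $L$ be a closed, orientable, monotone Lagrangian 3-manifold, with minimal Maslov number $N_L$.
\begin{itemize}
\item (Charette \cite{Ch16}) Suppose that $N_L=2$ and that $L$ is narrow for a complex local system trivial on torsion. If $b_1(L)$ is odd, the triple intersection form contracts to a symplectic form on a quotient of $H_2(L;\C)$ by a line, and $L$ is rationally prime. If $b_1(L)$ is even, the triple intersection form vanishes. Open Gromov--Witten invariants determine the quantum Reidemeister torsion $\tau_\varphi(L)$ in the first case, and $\tau_\varphi(L)^{b_1(L)}$ in the second.
\item (Damian \cite{Da15}, Evans--K\k{e}dra \cite{EK}, after Fukaya \cite{Fu}) If $M=\C^3$, then $L$ is the product of a circle and a surface.
\item (Konstantinov \cite{Ko19}) If $M=\C P^3$ and $N_L=2$, then $L$ is a spherical space form, a principal circle bundle, or one of two flat manifolds.
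\end{itemize}
\end{thm}

The first statement allows any ambient manifold but concerns only homology. The other two concern the diffeomorphism type but fix $M$. This suggests:

\begin{qsnonum}
Which 3-manifolds are narrow for some $M$, $\F$ and $\varphi$? Which ones can be neither narrow nor wide?
\end{qsnonum}

Unless stated otherwise, $M$ has dimension six and is closed or convex at infinity, and $L$ is closed, connected, oriented, spin and monotone. We put $\pi=\pi_1(L)$. Two more objects enter the statements.

\subsubsection*{The superpotential in the group ring: see \S\ref{sec:lift}}
Counting Maslov index two discs through a point, with their weights $\varphi$ and the homotopy classes of their boundaries, gives a central element
\[W=\sum_{z\in\pi}w_z\,z\in\F[\pi].\]
It is therefore supported in the subgroup $Z\subset\pi$ of elements with finite conjugacy class. If $\pi$ is infinite, $Z$ is free abelian (Lemma \ref{lem:top}), so $W$ is a Laurent polynomial. Its derivative at the identity is
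\[\nabla W=\sum_z w_z\otimes z\in\F\otimes_\Z Z .\]
The class of $Z$ in $H_1(L;\Q)$ may vanish, so $\nabla W$ can be non-zero while the usual superpotential is constant.

\subsubsection*{Circle actions: see \S\ref{sec:top}}
An effective circle action on $L$ without fixed points is a Seifert fibration over an orientable surface. We write $g$ for the genus of this surface, $m_1,\dots,m_k\geq2$ for the multiplicities of the singular fibres, and $h\in\pi$ for the class of a regular fibre.

\subsection{Main results}

\begin{mainthm}\label{thm:A}
Suppose that $L$ is $\varphi$-narrow, over a field of any characteristic. Then $L$ is Seifert fibred. More precisely, there is the following alternative:
\begin{enumerate}
\item $L$ is a spherical space form or $\RR$.
\item $\pi$ is infinite, $\nabla W\neq0$, and $L$ has a circle action without fixed points such that $\chr\F$ divides none of the $m_i$. If $L=T^3$, then $\tau_\varphi(L)=\pm1$. Otherwise $\nabla W=c\otimes h$ with $c\in\F^\times$, and
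\[\tau_\varphi(L)=\frac{c^{\,2g-2}}{m_1\cdots m_k}\in\F^\times/\pm1 .\]
\end{enumerate}
Conversely, if $\pi$ is infinite and $\nabla W\neq 0$, then $L$ is $\varphi$-narrow.
\end{mainthm}

This explains the parity alternative in Theorem \ref{thm:known}. If the Euler number of the fibration is zero, $L$ has the rational cohomology ring of $S^1\times\Sigma_g$. If not, $b_1(L)=2g$ and the triple product vanishes. One formula gives the torsion itself in both cases.

\begin{mainthm}\label{thm:B}
For a closed orientable 3-manifold $L$, the following are equivalent.
\begin{enumerate}
\item $\pi$ is infinite and $L$ is a principal circle bundle over an orientable surface.
\item $\pi$ is infinite and $L$ has a monotone Lagrangian embedding which is narrow over every field for the trivial representation.
\item $L$ has a monotone Lagrangian embedding which is narrow for some $\F$ and $\varphi$, in a closed $M$ with $\pi_2(M)=0$ and $\pi_1(M)$ torsion free.
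\end{enumerate}
\end{mainthm}

Biran and Cornea \cite{BC09} conjectured that monotone Lagrangians are always wide or narrow. Following a proposal of Abouzaid and Auroux, Hicks \cite{Hi} constructed a counterexample in a product $X\times\bar X$, hence of even dimension. We settle the question for every orientable 3-manifold.

\begin{mainthm}\label{thm:C}
If the prime decomposition of $L$ contains at most one $S^1\times S^2$, then every monotone Lagrangian embedding of $L$ is $\varphi$-wide or $\varphi$-narrow, for all $\F$ and $\varphi$. If it contains at least two, then $L$ has a monotone Lagrangian embedding in a cotangent bundle which is neither, whatever $\F$ and $\varphi$ are.
\end{mainthm}

We also prove that quantum Reidemeister torsion is independent of auxiliary data in every dimension (Theorem \ref{thm:inv}). This was established in \cite{Ch15,Ch16} when Oh's spectral sequence vanishes on its second page, and in dimension three.

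The proofs are assembled in \S\ref{sec:proofs} from four steps.

\smallskip\noindent\textit{Step 1: The fundamental group.} In \S\ref{sec:topology} we show that narrowness forces $W$ to be non-constant when $\pi$ is infinite, and deduce the Seifert fibration. The lifted complex, the centrality of $W$ and the parity argument behind this step are due to Damian \cite{Da12,Da15}, who applied them to displaceable Lagrangians; see also \cite{Ko17}. Lemma \ref{lem:div} is a version of an observation of Konstantinov \cite{Ko19} on degrees of maps between Seifert manifolds.

\smallskip\noindent\textit{Step 2: Comparison of complexes.} In \S\ref{sec:inv} we show that $W$ determines the homology and the torsion of an aspherical $L$. The algebra is that of the higher homotopies of Shamash and Eisenbud \cite{Ei}. For tori, related matrix factorizations appear in \cite{CHL,Sm}. Filtration arguments for the torsion of exact Lagrangians appear in \cite{AK}.

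\smallskip\noindent\textit{Step 3: Computation.} In \S\ref{sec:comp} we compute both invariants on explicit models.

\smallskip\noindent\textit{Step 4: Constructions.} In \S\ref{sec:constr} we build the embeddings in Theorems \ref{thm:B} and \ref{thm:C}, using a variant of Biran's circle bundle construction \cite{Bi} and Polterovich's surgery \cite{Po}.

\subsection{Examples}

\subsubsection*{Even first Betti number}
The only examples with even $b_1$ in \cite{Ch16} are rational homology spheres. Proposition \ref{prop:bundle} with $e\ne0$ gives narrow Lagrangians in closed manifolds with $N_L=2$ and $b_1=2g$, for every $g\geq1$.

\subsubsection*{The first alternative of Theorem \ref{thm:A}}
The Chiang Lagrangian is a spherical space form which is narrow over $\C$ \cite{EL}. The manifold $\RR$ occurs too, as the real locus of the monotone blow-up of $\C P^3$ at a real point. Indeed, take $\F=\C$ and $\varphi=1$. If $QH^\varphi(L)\neq0$, the integer $\sum w_z$ is an eigenvalue of quantum multiplication by $c_1$, by the theorem of Auroux, Kontsevich and Seidel. For this toric Fano manifold the eigenvalues are the critical values of $x+y+z+xyz+(xyz)^{-1}$; see \cite[\S6]{Au} for both facts. These values are $4x+2x^3$, where $u=x^2$ is a root of the irreducible cubic $u^3+u^2-1$. Their squares $4(3u^2+4u+1)$ are irrational, so $L$ is narrow.

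\subsubsection*{What is left open}
We do not decide which spherical space forms are narrow, or whether singular fibres actually occur in Theorem \ref{thm:A}(2). By Theorem \ref{thm:B}, an example of the latter kind in a closed $M$ requires $\pi_2(M)\neq0$ or torsion in $\pi_1(M)$.

\section{Definitions and setting}

\subsection{The pearl complex and its torsion}\label{sec:pearl}
Monotonicity means that $\omega=\kappa\mu$ on $\pi_2(M,L)$ for some $\kappa>0$, where $\mu$ is the Maslov index. It takes even values because $L$ is orientable. Let $H_2^D$ be the image of $\pi_2(M,L)$ in $H_2(M,L;\Z)$. A \emph{representation} is a homomorphism $\varphi\colon H_2^D\to\F^\times$. Rank one local systems on $L$ give representations by composition with the boundary map.

For generic data $(f,\rho,J)$, the pearl complex $\Cc^\varphi$ is the $\F$-vector space with basis the critical points of $f$. Its differential is $d=d_0+d_1+\cdots$, where $d_0$ is the Morse differential and $d_i$ counts pearls of Maslov index $2i$, weighted by $\varphi$. Thus $d_i$ has degree $2i-1$. We use the following facts from \cite{BC09,BC12}; see also \cite{Za} for orientations and coefficients.

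\begin{itemize}
\item[(P1)] The complexes of two sets of data are related by a chain map $\Phi_0+\Phi_1+\cdots$, where $\Phi_i$ has degree $2i$ and $\Phi_0$ is the Morse comparison map, defined over $\Z$.
\item[(P2)] There is a minimal complex $(H_*(L;\F),\delta=\delta_1+\delta_2+\cdots)$, where $\delta_i$ has degree $2i-1$ and $\delta_1$ is induced by $d_1$. It has a quasi-isomorphism $\psi_0+\psi_1+\cdots$ to $\Cc^\varphi$, where $\psi_i$ has degree $2i$ and $\psi_0$ induces the identity of $H_*(L;\F)$.
\item[(P3)] $\delta_1$ is a derivation of the intersection product. The class $[L]$ represents the unit, so $L$ is narrow if $[L]$ is a boundary.
\item[(P4)] If $\phi$ is Hamiltonian and $\phi(L)$ is transverse to $L$, then $\dim QH^\varphi(L)\leq\#(L\cap\phi(L))$.
\end{itemize}

Except in Theorem \ref{thm:inv}, we take $f$ with a single minimum $p$. The coefficient of $p$ vanishes on boundaries. Hence
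\begin{equation}\label{eq:aug}
\text{if $\Cc^\varphi$ has a cycle in which $p$ has coefficient $1$, then $L$ is not narrow.}
\end{equation}

Let $C=C_{\rm ev}\oplus C_{\rm odd}$ be an acyclic complex with bases $c_{\rm ev},c_{\rm odd}$. Choose families $b_0\subset C_{\rm ev}$ and $b_1\subset C_{\rm odd}$ which $d$ maps bijectively to bases of the boundaries. The torsion is
\[\tau(C)=\det[db_1,b_0/c_{\rm ev}]\,/\,\det[db_0,b_1/c_{\rm odd}]\in\F^\times/\pm1 .\]
It is multiplicative in short exact sequences of based acyclic complexes. The complex with basis $x,y$ and $dx=ay$ has torsion $a^{-1}$ if $x$ is even, and $a$ if $x$ is odd. For narrow $L$ we set $\tau_\varphi(L)=\tau(\Cc^\varphi)$, as in \cite{Ch16}.

\subsection{The lifted pearl complex}\label{sec:lift}
Discs of Maslov index two are simple \cite{La}. For generic $J$ they form an oriented surface, and the discs with one boundary marked point form a circle bundle over it, with an evaluation map $\ev$ to $L$. The union of the components on which the boundary loop is not null-homotopic is compact. Set
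\[W=\sum_{u\in\ev^{-1}(p)}\operatorname{sign}(u)\,\varphi([u])\,[\partial u],\qquad w=\sum_z w_z(z-1).\]

A pearl defines a path in $L$, which follows the flow lines and the lower boundary arc of each disc. Lifting these paths to the universal cover $\widetilde L$ gives an operator $\td=\td_0+\td_1+\td_2$ on the free $\F[\pi]$-module $\tC$ generated by the critical points. Here $\td_0$ is the Morse differential of $\widetilde L$, and $\F\otimes_{\F[\pi]}\tC=\Cc^\varphi$.

\begin{prop}[\cite{Da15,Ko17}]\label{prop:lift}
$W$ is central and independent of $J$, and $\td^{\,2}=w$.
\end{prop}

The references work modulo two, so we recall the argument with signs. Moving the point constraint around a loop $\gamma$ gives an oriented cobordism between the discs with boundary $z$ and those with boundary $\gamma z\gamma^{-1}$. A path of almost complex structures is treated in the same way.

The proof of $d^2=0$ examines the ends of one-dimensional spaces of pearls from $x$ to $y$. Breaking and gluing along the pearl preserve the homotopy class of its path. For dimension reasons, the only other ends occur when $x=y$, $\mu=2$, and the two marked points collide on a disc $u$ through $x$. Each such disc gives two ends of opposite signs, whose paths are $\partial u$ and the constant loop. So $\td^{\,2}x=\pm wx$, with a universal sign depending at most on the index of $x$. Since $\td_0\td_1+\td_1\td_0$ commutes with $\td_0$, the example of the Clifford torus shows that the sign is constant. We take it to be $+$, as replacing $W$ by $-W$ affects none of our statements.

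\subsection{The first differential}
Let $A\colon H_1(L;\F)\to H_2(L;\F)$ be the restriction of $\delta_1$. The number $Aa\cdot b$ is the weighted count of Maslov index two discs whose boundary meets the loops $a$ and $b$.

\begin{lem}\label{lem:first}
\begin{enumerate}
\item $\delta_1p=\sum w_z[z]$, and $\delta_1e=\pm(e\cdot\delta_1p)[L]$ for $e\in H_2(L;\F)$.
\item The rank of $A$ is even and at most $b_1(L)$.
\item If $L$ is not narrow, then $\dim QH^\varphi(L)=\dim H_*(L;\F)-2\rk A$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The chain $\td_1p$ in $\widetilde L$ has boundary $\sum w_z(zp-p)$. As $H_1(\widetilde L)=0$, it projects to the class $\sum w_z[z]$. For the second formula, apply (P3) to $e\cdot p=0$.

(2) Sorting discs by class gives $A=\sum_\beta\varphi(\beta)A_\beta$, with $A_\beta\colon H_1(L;\Z)\to H_2(L;\Z)$. Applying (P3) to $a\cdot b=0$, for $a,b\in H_1$, shows that $Aa\cdot b$ is antisymmetric. This holds for all complex $\varphi$, so each integral form $A_\beta a\cdot b$ is antisymmetric. Such a form is alternating and factors through $H_1(L;\Z)/\Tor$. Now use $H_1(L;\F)=H_1(L;\Z)\otimes\F$.

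(3) Since $[L]$ is not a boundary, $\delta_1$ vanishes on $H_2$. By (1) and Poincar\'e duality, $\delta_1p=0$. Then $\delta_2p=0$ as well, and $A$ is the only remaining component of $\delta$.
\end{proof}

\section{The topology of $\varphi$-narrow Lagrangian 3-folds}\label{sec:topology}

\subsection{Constant superpotential}

\begin{prop}\label{prop:const}
Suppose that $\pi$ is infinite and $w=0$. Then $L$ is not narrow, and $\rk A$ is at most the number of $S^1\times S^2$ summands of $L$.
\end{prop}

\begin{proof}
We have $\td^{\,2}=0$ and $H_1(\widetilde L;\F)=H_3(\widetilde L;\F)=0$. The $\td_0$-cycle $\td_1p$ is therefore equal to $\td_0x$ for some $x\in\tC_2$. Then $y=\td(p-x)$ lies in $\tC_3$ and $\td_0y=\td y=0$, so $y=0$. Projecting $p-x$ to $\Cc^\varphi$, we conclude by \eqref{eq:aug} that $L$ is not narrow.

Let $\eta\colon\tC_0\to\tC_2$ be the $\F[\pi]$-linear map with $\eta p=x$. For $a\in\tC_1$, the chain $\td_1a+\eta\td_0a$ is a $\td_0$-cycle. If $a$ projects to a cycle $\bar a$, this chain projects to $d_1\bar a$. So the image of $A$ lies in the image of $H_2(\widetilde L;\F)=\pi_2(L)\otimes\F$. As a $\pi$-module, $\pi_2(L)$ is generated by the connected sum spheres, which are null-homologous in $L$, and by one sphere in each $S^1\times S^2$ summand.
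\end{proof}

\subsection{Finite conjugacy classes}\label{sec:top}
The next lemma collects standard 3-manifold topology; compare \cite{HP}. We use geometrization freely, and refer to \cite{AFW,Sc}.

\begin{lem}\label{lem:top}
If $\pi$ is infinite and $Z\neq1$, then one of the following holds.
\begin{itemize}
\item[(a)] $L=\RR$. Here $Z\cong\Z$ and $\pi$ has trivial centre.
\item[(b)] $L$ is aspherical, Seifert fibred and not flat, and $Z$ is generated by the regular fibre $h$. If the base is not orientable, $\pi$ has trivial centre. If it is orientable, $h$ is central and the fibration comes from a circle action.
\item[(c)] $L=T^3$, or $L$ is the Hantzsche--Wendt manifold and $\pi$ has trivial centre. Here $Z\cong\Z^3$.
\item[(d)] $L$ is the mapping torus of a rotation of order $m$ of a surface $F$, as in the table below. The suspension flow is a circle action with $g=0$, the centre is generated by $h$, and $Z=\Z h\oplus\pi_1(F)$.
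\end{itemize}
\[\begin{array}{c|ccccc}
(F,m)&(S^2,1)&(T^2,2)&(T^2,3)&(T^2,4)&(T^2,6)\\ \hline
m_i&\text{none}&2,2,2,2&3,3,3&2,4,4&2,3,6\\
|\Tor H_1(L;\Z)|&1&4&3&2&1
\end{array}\]
\end{lem}

\begin{proof}
A non-trivial free product other than $\Z_2*\Z_2$ has no non-trivial finite conjugacy class. So $L$ is $\RR$, or $S^1\times S^2$, or aspherical. In the last case $\pi$ is torsion free, and the centralizer of a non-trivial element of $Z$ defines a finite cover whose group has infinite centre. By the Seifert fibre space theorem of Casson--Jungreis and Gabai this cover is Seifert fibred, and hence so is $L$.

If the base orbifold is hyperbolic, its group has no non-trivial finite conjugacy class, so $Z=\langle h\rangle$. If $L$ has Nil geometry, every element of $Z$ has a power in the centre of a Heisenberg subgroup of finite index, hence in $\langle h\rangle$. The image of $Z$ in the plane crystallographic group $\pi/\langle h\rangle$ is then a normal torsion subgroup, so it is trivial. Otherwise $L$ is one of the six orientable flat manifolds, and $Z$ is its translation lattice.
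\end{proof}

Let $Z_0$ be the centre of $\pi$. It is the invariant sublattice of $Z$, hence a direct summand. The sum in $Z$ of a conjugacy class lies in $Z_0$, so
\begin{equation}\label{eq:centre}
\nabla W\in\F\otimes Z_0\subset\F\otimes Z .
\end{equation}
Thus $\nabla W\neq0$ is possible only for $T^3$, for (b) with orientable base, and for (d). In the last two cases $\nabla W=c\otimes h$, and
\begin{equation}\label{eq:orbit}
\text{the sum of a conjugacy class $O\subset Z$ is an integer multiple of $|O|\,h$.}
\end{equation}
In case (d), the classes in $Z\setminus\langle h\rangle$ have exactly $m$ elements.

\subsection{Singular fibres}

\begin{lem}\label{lem:div}
In case (b) with orientable base, and in case (d), suppose that $\ell=\chr\F$ divides some $m_i$. Then $\nabla W=0$.
\end{lem}

\begin{proof}
Since there is a singular fibre, $L$ is aspherical. The Borel construction $L_{S^1}$ is then a $K(\pi/\langle h\rangle,1)$. We claim that $H^3(L_{S^1};\F_\ell)\to H^3(L;\F_\ell)$ is onto. Let $V$ be an invariant tubular neighbourhood of the $i$-th singular fibre. Then $V_{S^1}$ is an oriented disc bundle over $B\Z_{m_i}$, and the singular fibre maps to a generator of $\Z_{m_i}$. The product of the Thom class with a non-zero class in $H^1(B\Z_{m_i};\F_\ell)$ therefore pulls back to a generator of $H^3(V,\partial V;\F_\ell)\cong H^3(L;\F_\ell)$. Extending it by zero proves the claim.

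Let $\mathcal N$ be a component of the space of marked Maslov index two discs, with boundary class $1\neq z\in\langle h\rangle$. It is a circle bundle over a closed surface, and $\ev$ maps its fibre to $z$. The composite $\mathcal N\to L\to L_{S^1}$ kills the fibre in $\pi_1$, so it factors up to homotopy through the surface. It thus vanishes on $H^3$, and $\ell$ divides the degree of $\ev|_{\mathcal N}$. Hence $w_z=0$ for all $1\neq z\in\langle h\rangle$.

This settles case (b). In case (d) we have $\ell\mid m$, so the other classes contribute nothing, by \eqref{eq:orbit}.
\end{proof}

\section{Invariance of torsion}\label{sec:inv}

Let $R$ be a ring and $w\in R$ a central element. A \emph{$w$-complex} is a graded $R$-module, concentrated in finitely many non-negative degrees, with an operator $d=d_0+d_1+\cdots$ such that $d_i$ has degree $2i-1$ and $d^2=w$. In particular $d_0^2=0$. A \emph{morphism} is a map $\Phi=\Phi_0+\Phi_1+\cdots$ commuting with $d$, where $\Phi_i$ has degree $2i$.

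\begin{lem}\label{lem:extend}
Let $P,Q$ be $w$-complexes, with $P$ free and $H_j(Q,d_0)=0$ for $j>0$. Then every chain map $\Phi_0\colon(P,d_0)\to(Q,d_0)$ extends to a morphism.
\end{lem}

\begin{proof}
Let $n\geq1$ and $\Phi=\Phi_0+\dots+\Phi_{n-1}$. Suppose that $E=d\Phi-\Phi d$ has no component of degree less than $2n-1$. We have $dE+Ed=w\Phi-\Phi w=0$, so the component $E'$ of degree $2n-1$ anticommutes with $d_0$. As $P$ is free and $Q$ is exact in positive degrees, we can solve $d_0\Phi_n=\Phi_nd_0-E'$ successively on $P_0,P_1,\dots$. Adding $\Phi_n$ to $\Phi$ removes $E'$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $\Phi\colon P\to Q$ be a morphism of based finite-dimensional $0$-complexes over $\F$, such that $\Phi_0$ is a quasi-isomorphism. Then $\Phi$ is a quasi-isomorphism. If $P$ is acyclic, then
\[\tau(Q)=\tau(P)\,\tau(\Cone\Phi_0).\]
The last factor is $\pm1$ if $\Phi_0$ comes from a quasi-isomorphism of based complexes over $\Z$.
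\end{lem}

\begin{proof}
The cone of $\Phi$ is a $0$-complex $(C,d)$ whose leading part $(C,d_0)=\Cone\Phi_0$ is acyclic. Choose $\eta$ of degree one with $d_0\eta+\eta d_0=1$, and set $\Psi=d\eta+\eta d_0$. Then $d\Psi=d\eta d_0=\Psi d_0$. Moreover $\Psi-1=(d-d_0)\eta$ strictly raises the degree, so $\Psi$ has determinant one on $C_{\rm ev}$ and on $C_{\rm odd}$. Hence $(C,d)$ is acyclic and has the torsion of $(C,d_0)$. By multiplicativity, this torsion is $\tau(Q)/\tau(P)$. Finally, the torsion of an acyclic based complex over $\Z$ is a unit of $\Z$.
\end{proof}

Applying this lemma to the map in (P1) gives:

\begin{thm}\label{thm:inv}
Let $L$ be a closed, orientable, spin, monotone Lagrangian of any dimension. If $L$ is $\varphi$-narrow, then $\tau(\Cc^\varphi)$ does not depend on the generic data $(f,\rho,J)$.\qed
\end{thm}

\begin{cor}\label{cor:model}
Suppose that $L$ is aspherical. Let $P$ be a $w$-complex over $\F[\pi]$ whose leading part comes from a finite based free resolution of $\Z$ over $\Z[\pi]$. Then $\F\otimes_{\F[\pi]}P$ and $\Cc^\varphi$ have isomorphic homology, and the same torsion if they are acyclic.
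\end{cor}

\begin{proof}
The integral Morse complex of $\widetilde L$ is another free resolution of $\Z$, so there is a homotopy equivalence $\Phi_0$ between the two over $\Z[\pi]$. Extend it to a morphism $P\to\tC$ by Lemma \ref{lem:extend}, tensor with $\F$, and apply Lemma \ref{lem:cone}.
\end{proof}

\section{Torsion and the superpotential}\label{sec:comp}

In this section $\pi$ is infinite and $Z\neq1$. Let $z_1,\dots,z_r$ be a basis of $Z$, and write $w=\sum q_i(z_i-1)$ with $q_i\in\F[Z]$. The augmentations of the $q_i$ are the coordinates of $\nabla W$. The Koszul complex
\[K=\F[Z]\otimes\Lambda(\theta_1,\dots,\theta_r),\qquad d_0=\sum(z_i-1)\frac{\partial}{\partial\theta_i},\qquad d_1=\sum q_i\,\theta_i\wedge,\]
is a $w$-complex over $\F[Z]$. The differential of $\F\otimes_{\F[Z]}K$ is the wedge product with $\nabla W$.

\subsection{The derivative vanishes}

\begin{prop}\label{prop:wide}
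If $L$ is aspherical and $\nabla W=0$, then $L$ is wide.
\end{prop}

\begin{proof}
View $\tC$ as a $w$-complex over $\F[Z]$. Lemma \ref{lem:extend} gives a morphism $K\to\tC$ with $\Phi_0(1)=p$. It induces a chain map $\F\otimes_{\F[Z]}K\to\Cc^\varphi$ whose source has zero differential. By \eqref{eq:aug}, $L$ is not narrow. By Lemma \ref{lem:first}(3), it remains to show that $A=0$.

Let $v\in\Z[\pi]$ be central with augmentation zero. On the integral Morse complex of $\widetilde L$, which is a free resolution of $\Z$, multiplication by $v$ has a $\Z[\pi]$-linear null-homotopy $s_v$, unique up to homotopy. It induces a map $\Delta_v\colon H_1(L;\Z)\to H_2(L;\Z)$, which is additive in $v$. Write $w=\sum_O w_Ov_O$, where $O$ runs over the finite conjugacy classes and $v_O=\sum_{z\in O}(z-1)$. Since $\td_1$ is a null-homotopy of $w$, uniqueness over $\F[\pi]$ gives $A=\sum w_O\Delta_{v_O}$.

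We claim that $\Delta_v=0$ whenever $\nabla v=0$ in $Z$. In that case $v=\sum a_ib_i$, with $a_i,b_i$ in the augmentation ideal of $\Z[Z]$. Let $L'\to L$ be the finite cover defined by the centralizer $\pi'$ of $Z$. The $a_i$ and $b_i$ are central in $\Z[\pi']$. Over this ring $s_v$ is homotopic to $\sum a_is_{b_i}$, which descends to zero on $L'$. So $\Delta_v$ vanishes on the image of $H_1(L';\Z)$. This image has finite index and $H_2(L;\Z)$ is torsion free, so the claim follows.

The map $v\mapsto\nabla v$ is onto $Z_0$, because $\nabla(z-1)=z$. Hence $\Delta_v=\Delta'(\nabla v)$ for a homomorphism $\Delta'$ defined on $Z_0$. By \eqref{eq:centre}, $A=(1\otimes\Delta')(\nabla W)=0$.
\end{proof}

\subsection{The derivative does not vanish}

\begin{prop}\label{prop:narrow}
If $\nabla W\neq0$, then $L$ is narrow and satisfies Theorem \ref{thm:A}(2).
\end{prop}

\begin{proof}
By \eqref{eq:centre} there are three cases. In each of them $\chr\F$ divides no $m_i$, by Lemma \ref{lem:div}.

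\smallskip\noindent\textbf{Case 1:} $L=T^3$. Apply Corollary \ref{cor:model} to $K$. After a change of basis in $SL_3(\F)$, the differential of $\F\otimes K$ is $\theta_1\wedge$. This complex is acyclic with torsion $\pm1$.

\smallskip\noindent\textbf{Case 2:} $L$ is as in (b), with orientable base. Then $w=q(h)(h-1)$ for a Laurent polynomial $q$ with $q(1)=c$. Choose a cell structure on the base in which the singular points are vertices. Up to equivariant homotopy equivalence, $L$ is an $S^1$-CW complex with one equivariant cell $D^j\times S^1/\Z_{m_\sigma}$ for each $j$-cell $\sigma$ of the base. Here $m_\sigma=m_i$ at the $i$-th singular point, and $m_\sigma=1$ otherwise. By cellular approximation of the attaching maps, we may assume that these split into ordinary cells $\sigma=D^j\times\{1\}$ and $\sigma'=D^j\times(\text{open arc})$.

Lift the action to a flow on the universal cover. Its time one map is $h$, and the flow over $[0,1]$ is a cellular homotopy. On cellular chains it gives a $\Z[\pi]$-linear operator $s$ with $\partial s+s\partial=h-1$. This operator takes a lift of $\sigma$ to a sum of $m_\sigma$ lifts of $\sigma'$, up to an overall sign. It vanishes on the lifts of $\sigma'$ for dimension reasons. So $s^2=0$, and $\partial+q(h)s$ defines a $w$-complex.

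By Corollary \ref{cor:model}, we may replace $\Cc^\varphi$ by the cellular chains of $L$ with differential $\partial+cs$. Filter them by the equivariant skeleta. The graded pieces are sums of the acyclic complexes $\sigma\mapsto\pm c\,m_\sigma\sigma'$. Hence $L$ is narrow, and
\[\tau_\varphi(L)=\prod_\sigma(c\,m_\sigma)^{-(-1)^{\dim\sigma}}=\frac{c^{\,2g-2}}{m_1\cdots m_k}.\]

\smallskip\noindent\textbf{Case 3:} $L$ is as in (d). Put $t=|\Tor H_1(L;\Z)|$. The table gives $m^2t=m_1\cdots m_k$, so $m$ and $t$ are invertible in $\F$. Thus $H_*(L;\F)$ has a basis $p,a,e,[L]$ coming from a basis of the free part of $H_*(L;\Z)$, with $[h]=ma$. By Lemma \ref{lem:first},
\[\delta p=cm\,a+\delta_2p,\qquad \delta e=\pm cm\,[L],\qquad \delta a=\delta[L]=0,\]
where $\delta_2p\in\F[L]$. So the minimal complex is acyclic with torsion $(cm)^{-2}$. The cone of the map $\psi_0$ in (P2) has torsion $t^{-1}$, as one sees by putting the integral Morse complex in Smith normal form. Lemma \ref{lem:cone} gives $\tau_\varphi(L)=(c^2m^2t)^{-1}$, as required.
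\end{proof}

\section{Constructions}\label{sec:constr}

\subsection{Narrow circle bundles}

\begin{prop}\label{prop:bundle}
Let $g\geq1$ and $e\in\Z$, or let $g=e=0$. The principal circle bundle of Euler number $e$ over $\Sigma_g$ has a monotone Lagrangian embedding with $N_L=2$ in a closed $M$ with $\pi_2(M)=0$ and $\pi_1(M)$ torsion free. This embedding is narrow for all $\F$ and $\varphi$.
\end{prop}

\begin{proof}
\textit{An isotropic surface.} Let $g\geq1$ and $P=C\times E_1\times E_2\times E_3$, where $C$ is a complex curve of genus $g$ and the $E_i$ are elliptic curves. Give each factor area one. Let $(M,\omega)$ be a smooth divisor of a product line bundle of degrees $(a,b,3,3)$, with $a,b$ large and $2-2g-a+b=e$. By the Lefschetz theorem, $(P,M)$ is 3-connected. So $\pi_2(M)=0$ and $\pi_1(M)=\pi_1(P)$.

The graph in $P$ of a smooth map $C\to E_1$ of degree $-1$ is homotopic to an embedded surface $S\subset M$. It is $\pi_1$-injective and satisfies $\omega[S]=0$. By adjunction, $c_1(M)[S]=e$. Projection to $C$ shows that $H^2(M;\R)\to H^2(S;\R)$ is onto.

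The Stiefel manifolds of 2-frames in $\C^3$ and in $\R^6$ are 2-connected. So the inclusion $TS\to TM$ is homotopic through monomorphisms to an isotropic one. Gromov's $h$-principle for subcritical isotropic embeddings \cite[\S12.4]{EM} says that these conditions suffice to make $S$ isotropic by an isotopy. Its symplectic normal bundle $\nu$ then has degree $e$. If $g=e=0$, take instead a small round sphere $S$ in a Lagrangian $T^3\subset T^6=M$, and give the trivial bundle $\nu$ the flat connection.

\smallskip\noindent\textit{The Lagrangian.} A neighbourhood $U$ of $S$ embeds in the pull-back of $\nu$ to $T^*S$, with $\omega=\omega_{\rm can}+d(r\alpha)$. Here $r=|v|^2/2$ on the fibres, and $\alpha$ is the angular form of a unitary connection pulled back from $S$. After shrinking $U$, the curvature form $\sigma=d\alpha$ extends to a closed form on $M$. For small $\epsilon>0$, the form $\omega_\epsilon=\omega-\epsilon\sigma$ is symplectic. On $U$ it equals
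\[\omega_{\rm can}+dr\wedge\alpha+(r-\epsilon)\sigma .\]
So the circle bundle $L=\{r=\epsilon\}$ over $S$ is Lagrangian for $\omega_\epsilon$. The group $\pi_2(M,L)=\ker(\pi\to\pi_1(M))=\langle h\rangle$ is generated by a fibre disc $\beta$, of area $2\pi\epsilon$ and Maslov index two. Hence $L$ is monotone with $N_L=2$.

\smallskip\noindent\textit{The discs.} Near $S$, let $J$ be the sum of the complex structure of the fibres and the horizontal lift of a compatible structure on $T^*S$. Shrink $U$ and extend $J$ to an $\omega$-tame structure on $M$. It tames $\omega_\epsilon$ for small $\epsilon$, so it can be used to compute $W$ if it is regular.

By the monotonicity lemma, the discs in the class $\beta$ stay in $U$ when $\epsilon$ is small. Their projections to $T^*S$ are holomorphic with boundary on the zero section, hence constant. So they are the fibre discs. These are regular: the linearized problem is an extension of a trivial problem of rank two by a line bundle of Maslov index two. Thus $W=\pm\varphi(\beta)h$. As $h$ is primitive in $Z$, we have $\nabla W\neq0$, and Proposition \ref{prop:narrow} applies.
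\end{proof}

\subsection{Lagrangians which are not wide}

\begin{prop}\label{prop:notwide}
For every closed orientable 3-manifold $N$, there is a monotone Lagrangian $L_N\subset T^*N$ diffeomorphic to $N\#(S^1\times S^2)\#(S^1\times S^2)$ which is neither wide nor narrow, for any $\F$ and $\varphi$.
\end{prop}

\begin{proof}
We first work in $T^*\R^3=\C^3$, with coordinates $x+iy$ and $\omega=dx\wedge dy$. The \emph{phase} of a Lagrangian is the argument, modulo $\pi$, of the restriction of the complex volume form. The Maslov index of a loop is the variation of the phase divided by $\pi$.

\smallskip\noindent\textit{Two parallel sheets.} Choose an embedded curve $\Gamma\subset T^*\R$ as follows. It agrees with the zero section outside a compact set, and $\int_\Gamma y_1dx_1=0$. It meets the strip $|x_1|\leq1$ in three horizontal segments at heights $0,\frac12,1$, which it traverses in this order, along an S whose two lobes have equal areas.

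Then $\Gamma$ is the image of the zero section under the flow of a compactly supported Hamiltonian $H_t(x_1,y_1)$. Apply the flow of $\chi(x_2,x_3)H_t$ to the zero section of $T^*\R^3$, where $\chi$ is a bump function equal to one near the origin. Near $x=0$ the result has three sheets, namely $y=0$, $y=e_1/2$ and $y=e_1$. Push the middle one off the line $\Lambda=\{x=0,\ y\in\R e_1\}$ by a small Hamiltonian isotopy supported near $(0,e_1/2)$.

We obtain an embedded Lagrangian $\R^3$, standard at infinity, which near $\Lambda$ consists of the sheets $y=0$ and $y=e_1$. A continuous lift of the phase takes the same value on both sheets. Because the lobes have equal areas, a primitive of $y\,dx$ on the upper sheet exceeds the one on the lower sheet by $x_1$.

\smallskip\noindent\textit{Two double points.} Let $f\colon\R^3\to\R$ equal $x_1$ outside a compact set and have exactly two critical points $q_0,q_1$, non-degenerate of indices $0$ and $1$, with $f(q_0)<f(q_1)$. Such a function arises from the birth of a cancelling pair. Replacing $f$ by $f(x+te_1)-t$, we arrange that $f(q_1)=0$. Then replace $f$ by
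\[\eta^2f(x_1/\eta^2,x_2/\eta,x_3/\eta).\]
The graph of $df$ now differs from the upper sheet only within distance $O(\eta)$ of a fixed segment of $\Lambda$. For small $\eta$, substituting this graph for the upper sheet gives an exact immersion whose only double points are $q_0$ and $q_1$.

\smallskip\noindent\textit{Surgery.} Near $q_j$, use a Morse chart for $f$, followed by a linear shear that fixes the lower sheet $\R^3$ and turns the upper sheet into $i\R^3$. The sheets stay transverse along the path of shears. In the new coordinates, the lifted phase of the upper sheet exceeds that of the lower one by $\frac\pi2(3-2j)$.

Replace the two sheets by a neck $\{\gamma(t)v: v\in S^2\}$, where $\gamma$ comes in along $\R_+$ and leaves along $\pm i\R_+$, within one quadrant and avoiding the origin. The phase $\arg(\gamma'\gamma^2)$ varies by $\pm\pi/2$ across the neck. Let $\lambda_j$ be a loop which crosses the neck from the lower sheet to the upper one and returns along the immersed $\R^3$. Then
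\[\mu(\lambda_j)=\pm\tfrac12-\tfrac32+j,\qquad \int_{\lambda_j}-y\,dx=f(q_j)+a_j,\]
where $a_j$ depends only on the neck and tends to zero with its size.

Choose the sign $-$ at $q_0$ and $+$ at $q_1$, so that $\mu(\lambda_0)=-2$ and $\mu(\lambda_1)=0$. Take the necks very small, and subtract from $f$ the product of $a_1$ with a fixed bump function equal to one near $q_1$. This changes neither the critical points nor $df$ near them. Now $\lambda_1$ has area zero, and $\lambda_0$ has negative area, which we call $-2\kappa$.

Call the resulting embedded Lagrangian $L_0$. Insert it in $T^*N$ over a chart $\R^3\subset N$ to get $L_N$. Both Maslov indices are even, so $L_N$ is orientable and has the stated diffeomorphism type. The Liouville class is $\kappa$ times the Maslov class on $\lambda_0$ and $\lambda_1$, and both classes vanish on loops of $N$ avoiding the modified region. So $L_N$ is monotone.

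\smallskip\noindent\textit{Quantum homology.} By Lemma \ref{lem:top}, $Z=1$. Hence $w=0$, and $L_N$ is not narrow by Proposition \ref{prop:const}. By Lemma \ref{lem:first}(3), it remains to prove that $A\neq0$.

Suppose first that $N=S^3$. Choose a Morse function $G$ on $S^3$ with two critical points, both away from the compact set over which the zero section was modified. For large $t$, the translate $L_N+t\,dG$ meets $L_N$ transversally in exactly two points. By (P4), $\dim QH^\varphi(L_N)\leq2<6=\dim H_*(L_N;\F)$. So $A\neq0$, that is, $A\lambda_0\cdot\lambda_1\neq0$. This holds for every spin structure and every character of $H_1(L_0)=H_2^D$.

Now let $N$ be arbitrary. Let $B\subset\C^3$ be a ball centred at the origin and containing the modified region. Since the zero section is exact, every non-constant holomorphic disc on $L_N$ meets $B$. Fix $J$ on $\C^3$, standard outside $B$ and generic inside. Discs of Maslov index two have area $2\kappa$. By the monotonicity lemma, they remain in a larger ball $B'\subset T^*\R^3\subset T^*N$, which depends neither on $N$ nor on the extension of $J|_{B'}$ to $T^*N$. So their moduli space is the same for every $N$, and $A\lambda_0\cdot\lambda_1\neq0$ by the case of $S^3$.
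\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

We first record an observation that applies to $S^1\times S^2$ and $\RR$.
\begin{itemize}
\item[$(*)$] If $\pi$ is infinite, $b_1(L)\leq1$, $\nabla W=0$ and $H_1(L;\F)\neq0$, then $L$ is not narrow.
\end{itemize}
Indeed, $\delta_1p=0$ and $A=0$ by Lemma \ref{lem:first}, so $H_1(L;\F)$ injects into the homology of the minimal complex.

\begin{proof}[Proof of Theorem \ref{thm:A}]
If $\pi$ is finite, $L$ is a spherical space form. Suppose that $\pi$ is infinite, $L$ is narrow and $L\neq\RR$. By Proposition \ref{prop:const}, $w\neq0$, so $Z\neq1$. By Lemma \ref{lem:top}, $L$ is aspherical or $S^1\times S^2$. Proposition \ref{prop:wide} in the first case, and $(*)$ in the second, show that $\nabla W\neq0$. Proposition \ref{prop:narrow} then gives (2), as well as the converse. All the manifolds in (1) and (2) are Seifert fibred.
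\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:bundle}, (1) implies (2) and (3).

Assume (2). The manifold $\RR$ is not narrow over $\F_2$, by \eqref{eq:centre} and $(*)$. So Theorem \ref{thm:A}(2) holds in every characteristic, and there are no singular fibres.

Assume (3). The Maslov index is a conjugation invariant homomorphism from $\pi_2(M,L)=\ker(\pi\to\pi_1(M))$ to $2\Z$. It is non-zero, since otherwise there are no discs and $L$ is wide. In particular $\pi$ is infinite. As $\pi_1(M)$ is torsion free, the kernel contains every root of each of its elements. If $\pi$ were generated by torsion, the kernel would be $\pi$ and $\mu$ would vanish. So $L\neq\RR$ and Theorem \ref{thm:A}(2) applies. We may assume that $L\neq T^3$.

Since $c\neq0$, some conjugacy class $O$ in the support of $W$ has non-zero sum in $Z$. By \eqref{eq:orbit} this sum is $n|O|h$, with $n\neq0$. The elements of $O$ lie in the kernel and have Maslov index two. Hence $h$ lies in the kernel and $n\mu(h)=2$, so $\mu(h)=\pm2$. A singular fibre $s$ would satisfy $s^{m_i}=h$. It would then lie in the kernel with $m_i\mu(s)=\pm2$, which is impossible because $\mu(s)$ is even.
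\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The second assertion is Proposition \ref{prop:notwide}. For the first, suppose that $L$ is not narrow. By Lemma \ref{lem:first}, it suffices to show that the even number $\rk A$ is at most one. This holds if $b_1(L)\leq1$, so assume that $b_1(L)\geq2$. If $w=0$, it follows from Proposition \ref{prop:const}. If $w\neq0$, then $Z\neq1$, and $L$ is aspherical by Lemma \ref{lem:top}. In that case $\nabla W=0$ by Proposition \ref{prop:narrow}, and $L$ is wide by Proposition \ref{prop:wide}.
\end{proof}

\end{document}
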